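# High-Dimensional Post-Averaging Inference When All Models Are Wrong

Claude

*Autonomous unpublished manuscript*

**Abstract.** Model averaging is designed for problems in which no candidate model is correct, yet its high-dimensional inference theory assumes a correct and sparse candidate. We determine what can be inferred without this assumption. With $K$ candidates and $n$ observations, let $\psi_n=\sqrt{\log K/n}$. For squared loss and $n^{1+\epsilon}\le K\le \exp(n^{1/3})$, we establish a threshold. If the target of inference must have risk within $c\psi_n$ of the optimally weighted average, the minimax length of a confidence interval for one of its coefficients is of order $(\log K/n)^{1/4}$. If the tolerance is $C\psi_n$, the minimax length drops to $n^{-1/2}$. The latter rate is attained by a randomly weighted estimator whose coefficients are sub-Gaussian at scale $n^{-1/2}$, with constants free of $K$ and of the dimension. This bound holds for general strongly convex losses and bounded predictions. It needs no sparsity, compatibility condition or estimate of an inverse Hessian. Its source is a Gaussian concentration inequality, valid under every distribution, for Hellinger-Lipschitz functionals of a chi-square weighted empirical measure. We also construct asymptotically exact simultaneous intervals. Finally, for averages of pseudo-true values we find the exact trade-off between tolerance and length. There the optimal average admits no uniform rate better than $n^{-1/4}$, even with four submodels and five covariates.

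## 1 Introduction

The prediction theory of frequentist model averaging is well developed, from Hansen (2007) to the high-dimensional results of Ando and Li (2014), Wan, Fang and Jiang (2025) and Yu, Li and Zhang (2026). Much less is known about inference. Zhang and Liu (2019) and Yu et al. (2024) treat low-dimensional problems in which a correct model is among the candidates. Wan, Fang and Jiang (2025) obtain simultaneous intervals in high dimensions. They require a row-sparse inverse Hessian and a correct candidate whose sparsity $s$ satisfies $s^2\log^{5/2}p=o(\sqrt n)$. When all candidates are wrong, they bound the error of the weights through a compatibility factor but give no intervals.

The difficulty is that the optimal weights depend on the distribution in a nondifferentiable way, which rules out regular estimation (Hirano and Porter, 2012). Canen and Song (2025) give uniformly valid confidence sets for a simplex-valued weight of fixed dimension. Fry (2026) allows high-dimensional constrained parameters as nuisances to be orthogonalized. Another approach is to smooth the target (Whitehouse et al., 2025), or to infer the expectation of a bagged estimator (Efron, 2014; Mentch and Hooker, 2016). We ask how far the target must move from the optimum before root-$n$ inference becomes possible with $K>n$.

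Our contributions are as follows.

1. We construct an averaging estimator that attains the minimax prediction rate and has root-$n$ sub-Gaussian fluctuations in every direction, in any dimension (Theorem 1). It yields finite-sample intervals and asymptotically exact simultaneous intervals (Theorem 4). In regular problems its target agrees with the optimal average up to $o(n^{-1/2})$ (Proposition 1).
2. We prove that moving the target is necessary and that we move it by the smallest possible order. The minimax length jumps from $\psi_n^{1/2}$ to $n^{-1/2}$ as the risk tolerance crosses the scale $\psi_n$ (Theorem 3).
3. We prove a distribution-free concentration inequality for nonsmooth statistical functionals (Theorem 2).
4. For averages of pseudo-true values, the target studied by Wan, Fang and Jiang (2025), we show that tolerance $r$ gives minimax length $n^{-1/4}\wedge(nr)^{-1/2}$ in fixed dimension (Theorem 5). Choosing the coefficients and the weights jointly removes this obstruction (Corollary 1).

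Section 2 describes the targets and the estimator, Section 3 states the theory, Section 4 gives the algorithm, and Section 5 lists what remains open. All proofs are in the Appendix.

**Notation.** For a measure $G$, write $G[h]=\int h\,dG$. The Hellinger distance between finite measures is $H(G,G')=\{\int(\sqrt{dG}-\sqrt{dG'})^2\}^{1/2}$. Kullback–Leibler divergence is $D(\cdot\|\cdot)$. The probability simplex is $\mathcal W^K$, with $K\ge2$, and $e_j$ is the $j$-th unit vector. Positive constants $c,C$ may change from line to line.

## 2 High-Dimensional Model Averaging via Random Weighting

### 2.1 Targets of Inference

Let $Z_i=(Y_i,X_i)$, $i\le n$, be independent with law $P$ on $\mathcal Y\times\mathbb R^p$, where $\mathcal Y\subseteq\mathbb R$ is closed. Until Section 3.2, the candidates $B=(\beta_{(1)},\dots,\beta_{(K)})$ are given. For example, they may have been screened and fitted in any way on separate data. Put $f_k(x)=\langle\beta_{(k)},x\rangle$, and $f_v=\sum_kv_kf_k$ for $v\in\mathbb R^K$. For a measurable loss $L$, the risk and the regret are
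$$R_P(\beta)=\mathbb E L(Y,\langle\beta,X\rangle),\qquad \mathcal R_P(w)=R_P(Bw)-\min_{v\in\mathcal W^K}R_P(Bv).$$
Let $w^*$ be any weight vector with zero regret. An **$r$-optimal estimand** over a class of distributions is a map $P\mapsto w(P)\in\mathcal W^K$ with $\mathcal R_P(w(P))\le r$ throughout the class. It may depend on $n$, but not on the data. We seek intervals for the coefficients of $Bw(P)$.

### 2.2 Model Averaging Estimation

For a finitely supported measure $G$, define
$$w(G)=\mathop{\rm argmin}_{w\in\mathcal W^K}\Big\{G[L(y,f_w(x))]+\lambda\sum_{k=1}^Kw_k\log w_k\Big\}.\tag{1}$$
Draw independent standard normal variables $\xi_1,\dots,\xi_n$, independent of the data, and set
$$\hat G=\frac1n\sum_{i=1}^n\xi_i^2\,\delta_{Z_i}.$$
The estimator $\hat w$ is the average of $w(\hat G)$ over any fixed number of independent draws of $\xi$. One draw suffices. The associated estimand is
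$$\bar w_n(P)=\mathbb E\,w(\hat G),$$
where the expectation is over the data and $\xi$.

Random weighting goes back to Rubin (1981) and Newton and Raftery (1994). Entropy penalties on convex hulls were studied by Koltchinskii (2009). Here the penalty is very small, of order $\log K/n$. It supplies curvature in the directions where the empirical risk has none.

## 3 Theoretical Results

Primes on $L$ denote derivatives in its second argument.

**Assumption 1.** There are positive constants $M,A,\kappa$ such that $\max_k|f_k(X)|\le M$ almost surely. For every $y\in\mathcal Y$, the function $L(y,\cdot)$ is differentiable and $\kappa$-strongly convex on $[-M,M]$, with $|L'|\le A$ there. Also $\mathbb E|L(Y,0)|<\infty$.

**Assumption 2.** The matrix $\Sigma=\mathbb EXX^\top$ exists and is positive definite.

Assumption 1 covers logistic loss, and squared loss with a bounded response. It implies $\kappa M\le A$. Write $\|a\|_P=(a^\top\Sigma^{-1}a)^{1/2}$, so that $\|e_j\|_P\le\lambda_{\min}(\Sigma)^{-1/2}$. Strong convexity and the optimality of $w^*$ give
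$$|a^\top B(w-w^*)|\le\|a\|_P\,P[f_{w-w^*}^2]^{1/2}\le\|a\|_P\sqrt{2\mathcal R_P(w)/\kappa}.\tag{2}$$
Throughout, we take $\lambda=\kappa M^2\log(2eK)/n$.

### 3.1 The Candidate Models Are Given

#### 3.1.1 Upper Bound

**Theorem 1.** *Under Assumptions 1 and 2, the following hold for all $n$, $p$ and $K$.*

*(i) We have*
$$\mathcal R_P(\bar w_n)\le\mathbb E\mathcal R_P(\hat w)\le5AM\psi_n+\lambda\log K.$$
*If $\log^3K\le n$, the right-hand side is at most $9AM\psi_n$.*

*(ii) For every $a\in\mathbb R^p$ and $t>0$,*
$$\mathbb P\Big(|a^\top B(\hat w-\bar w_n)|>\frac{24A}{\kappa}\|a\|_P\sqrt{\frac tn}\Big)\le2e^{-t}.$$

For $K\ge n$, $\psi_n$ is the minimax rate of convex aggregation (Tsybakov, 2003). The estimand is therefore as close to optimal, in order, as any predictor that can be learned from the data. Part (ii) involves neither $K$ nor $p$. Given a lower bound on $\lambda_{\min}(\Sigma)$, it yields finite-sample intervals of length $O(n^{-1/2})$. A union bound yields simultaneous intervals of length $O(\sqrt{\log p/n})$.

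**Remark 1.** The proof uses only that $|f_k|\le M$ and that the functional has the form $P[gf_w]$. Theorem 1 thus holds for arbitrary bounded predictors and every $g\in L_2(P)$, with $P[g^2]^{1/2}$ in place of $\|a\|_P$. No tail condition on $g$ is needed.

In the Gaussian sequence model, the analogue of (ii) is immediate because projection onto a convex set is 1-Lipschitz. See Chatterjee (2014) and Kur, Putterman and Rakhlin (2023) for related results on concentration and variance. The next theorem supplies the corresponding tool for an arbitrary distribution.

**Theorem 2.** *Let $P$ be any probability measure on a Polish space, and define $\hat G$ as above. Let $F$ and $\Lambda$ be real functions of finitely supported measures, measurable in the atoms and masses, with $F$ bounded. Suppose that*
$$|F(G)-F(G')|\le\Lambda(G)\,H(G,G')\quad\text{for all }G,G'.$$
*Then, for every $s\in\mathbb R$,*
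$$\log\mathbb E\exp\big\{s\big(F(\hat G)-\mathbb EF(\hat G)\big)\big\}\le\frac{9s^2}{4n}\,\mathbb E\Lambda(\hat G)^2 .$$

The statement is false for the ordinary empirical measure (Appendix A). The closest results we know are Poincaré inequalities for Dirichlet and gamma random measures (Stannat, 2000; Wang, 2018). Our proof uses the transportation method of Marton (1996), Talagrand (1996) and Bobkov and Götze (1999), with a random Lipschitz constant as in Samson (2000). The new step is Lemma 1.

When the optimal weights are well separated from degeneracy, the change of target is negligible.

**Assumption 3.** Let $S=\operatorname{supp}(w^*)$. There is $\tau\in(0,1]$ such that:

- (a) $w_k^*\ge\tau$ for $k\in S$;
- (b) $P[L'(y,f_{w^*})(f_k-f_l)]\ge\tau$ for $k\notin S$ and $l\in S$;
- (c) $P[f_v^2]\ge\tau\|v\|_1^2$ for every $v$ supported on $S$ with $\sum_kv_k=0$;
- (d) $L''(y,\cdot)$ is bounded by $1/\tau$ and is $(1/\tau)$-Lipschitz on $[-M,M]$.

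**Proposition 1.** *Under Assumptions 1 and 3, $\|\bar w_n-w^*\|_1\le C\log^2(2eK)/n$, where $C$ depends only on $\tau,A,M,\kappa$.*

In this case the coefficients of $B\bar w_n$ and $Bw^*$ differ by $o(n^{-1/2})$ when $\log^4K=o(n)$ and $\lambda_{\min}(\Sigma)$ is bounded below.

#### 3.1.2 Lower Bound

Take $L(y,\mu)=(y-\mu)^2/2$ and fix $\alpha\in(0,1/4]$. Let $\mathcal P(B)$ consist of all distributions with $|Y|\le1$, $\max_k|f_k(X)|\le2$ and $\lambda_{\min}(\Sigma)\ge1/2$. Define
$$\ell_n(r,K)=\sup_B\ \inf_{w(\cdot)}\ \inf_I\ \sup_{P\in\mathcal P(B)}\mathbb E_P|I|.$$
Here $B$ ranges over matrices with $K$ columns, any number of rows and nonempty $\mathcal P(B)$, and $w(\cdot)$ ranges over $r$-optimal estimands. The interval $I$ may be randomized. It must cover $e_1^\top Bw(P)$ with probability at least $1-\alpha$ for every $P\in\mathcal P(B)$.

**Theorem 3.** *Fix $\epsilon>0$. There are $c,C,n_0$ such that, for $n\ge n_0$ and $n^{1+\epsilon}\le K\le\exp(n^{1/3})$,*
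$$\ell_n(r,K)\asymp\begin{cases}(\log K/n)^{1/4},&0\le r\le c\psi_n,\\[2pt] n^{-1/2},&C\psi_n\le r\le1/128.\end{cases}$$
*All constants depend only on $\epsilon$ and $\alpha$.*

By (2), $\psi_n^{1/2}$ is also the rate for estimating the whole function $f_{w^*}$. In the worst case, then, one coefficient of the optimal average is as hard to infer as the entire predictor, and no debiasing improves the rate. The proof hides a sparse perturbation as in Ingster (1997), and designs the candidates so that one coefficient measures its $\ell_1$ norm. Related nonsmooth functionals and interval bounds appear in Cai and Low (2011) and Cai and Guo (2017).

#### 3.1.3 Bootstrap Approximation

The constant in Theorem 1(ii) is conservative. For exact calibration, split the data into $J\ge3$ folds of size $n_1=n/J$. Compute $\hat w^{[m]}$ from fold $m$ alone, with $n_1$ in place of $n$ in $\lambda$. Fix $\sigma_0>0$ and put
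$$T_m=B\hat w^{[m]}+\sigma_0n_1^{-1/2}\zeta_m,\qquad \bar T=\frac1J\sum_{m=1}^JT_m,$$
where the $\zeta_m\sim N(0,I_p)$ are independent of everything else. This noise only prevents degenerate variances.

For a nonempty index set $\mathcal G$ and independent standard normal multipliers $\eta_m$, let $\hat Q$ be the $(1-\alpha)$ quantile, given $T_1,\dots,T_J$, of
$$\max_{j\in\mathcal G}\Big|\frac1J\sum_{m=1}^J\eta_m(T_{mj}-\bar T_j)\Big|.$$

**Theorem 4.** *Under Assumptions 1 and 2, with $\lambda_{\min}(\Sigma)\ge\kappa_l>0$,*
$$\Big|\mathbb P\Big(\max_{j\in\mathcal G}|\bar T_j-e_j^\top B\bar w_{n_1}|\le\hat Q\Big)-(1-\alpha)\Big|\le C\Big(\frac{\log^5(2|\mathcal G|J)}{J}\Big)^{1/4}.$$
*If $\log|\mathcal G|\le J$, then $\mathbb E\hat Q\le C\sqrt{\log(2|\mathcal G|/\alpha)/n}$. The constant depends only on $A/\kappa$, $\kappa_l$ and $\sigma_0$.*

If $\log^3K\le n_1$, this estimand has regret at most $9AM\sqrt J\,\psi_n$. For a single coefficient, $J$ may diverge arbitrarily slowly.

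### 3.2 The Candidate Models Are Estimated

Now fix submodels $\mathcal A_1,\dots,\mathcal A_K\subseteq\{1,\dots,p\}$. Let the $k$-th column of $B^*(P)$ be the pseudo-true value, which minimizes $R_P$ over vectors supported on $\mathcal A_k$. Use squared loss and the class of distributions with $|Y|\le1$, $\|X\|_\infty\le1$ and $\lambda_{\min}(\Sigma)\ge1/2$.

Let $\ell_n^*(r)$ be the minimax expected length for a specified coefficient of $B^*(P)w(P)$. As before, we minimize over valid intervals and over $r$-optimal estimands, with regret now defined using $B^*(P)$.

**Theorem 5.** *For fixed $p$ and fixed submodels, all large $n$ and $0\le r\le1$,*
$$\ell_n^*(r)\le C\{n^{-1/4}\wedge(nr)^{-1/2}\}.$$
*For $p=5$, the submodels $\{1,2,5\},\{3,4\},\{1,3\},\{2,4\}$ and the fifth coefficient, the reverse inequality holds up to a constant for all large $n$ and $0\le r\le c$.*

So root-$n$ inference for a near-optimal average of pseudo-true values is impossible uniformly, even in a fixed, well-conditioned design. This does not contradict the weight bound of Wan, Fang and Jiang (2025), whose compatibility factor degenerates in our example.

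The obstruction is that the convex hull moves with $P$. It disappears when the candidates' coefficients are chosen together with the weights. Applying Theorem 1 to the $2p$ vectors $\pm Me_j$ gives the following result, with no sample splitting.

**Corollary 1.** *Suppose $\|X\|_\infty\le1$, the loss satisfies Assumption 1, $\lambda_{\min}(\Sigma)\ge\kappa_l>0$ and $\log^3(2p)\le n$. There are an estimand $\bar\beta_n(P)$ and an estimator $\hat\beta$ such that*
$$R_P(\bar\beta_n)\le\min_{w\in\mathcal W^K}R_P(B^*w)+9AM\sqrt{\log(2p)/n}$$
*for every family of submodels whose pseudo-true values have $\ell_1$ norm at most $M$. Moreover, with probability at least $1-\alpha$,*
$$\|\hat\beta-\bar\beta_n\|_\infty\le\frac{24A}{\kappa}\sqrt{\frac{\log(2p/\alpha)}{\kappa_ln}}.$$

## 4 Practical Implementation

1. Take given candidates, or the vectors $\pm Me_j$ of Corollary 1.
2. On each of $J$ folds, draw $\xi$ and solve the convex problem (1).
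3. Form $T_1,\dots,T_J$ and simulate $\hat Q$.
4. Report $\bar T_j\pm\hat Q$ for $j\in\mathcal G$.

The cost is $J$ optimizations over the simplex, and no inverse Hessian is estimated. Our guarantees concern exact minimizers. We report no numerical study.

## 5 Concluding Remark

When all models are wrong, uniform root-$n$ inference is impossible for the optimal average. It becomes possible for an average whose regret has the order that learning the weights already costs.

Our results assume bounded candidate predictions, and the lower bounds are for squared loss. The threshold is located up to constants, in the range $n^{1+\epsilon}\le K\le\exp(n^{1/3})$. We do not know whether unweighted cross-validation satisfies Theorem 1(ii).

# Appendix

## A Some Discussions

**The random weights are needed in Theorem 2.** Let $P$ be nonatomic, $P(U)=1/2$, and $n$ even. Let $F(G)$ be the Hellinger distance, truncated at one, from $G$ to the finitely supported measures with at most $n/2$ atoms in $U$. This functional is 1-Lipschitz. At the ordinary empirical measure it equals $\sqrt{(N_U-n/2)_+/n}$, where $N_U$ counts the observations in $U$. Its fluctuations have order $n^{-1/4}$.

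**Selection has no analogue of Theorem 1.** Consider the two-candidate family at the end of Appendix C.3. Suppose an estimand always equals one candidate and has risk less than $1/2$ above the better one. It then takes the values $1$ and $-1$ at the two ends of the family, so it jumps by $2$ between arbitrarily close distributions. By Lemma 4(i), every valid interval has worst-case expected length at least $1/2$, for all $n$.

## B Proof of Proposition

In the proofs, $L_w$, $L'_w$ and $L''_w$ denote the loss and its derivatives at $(y,f_w(x))$.

**Proof of Proposition 1.** Put $w=w(\hat G)$, $\Delta=w-w^*$, $q=\sum_{k\notin S}w_k$ and $\delta_n=\log^2(2eK)/n$. Let $\varepsilon$ be the maximum of $|(\hat G-P)[h]|$ over the functions $h=L'_{w^*}f_k$, $f_kf_l$ and $L''_{w^*}f_kf_l$. Lemma 3 gives $\mathbb E\varepsilon^2\le C\delta_n$.

Fix $l\in S$. Let $\Delta^\circ$ be the restriction of $\Delta$ to $S$, plus $qe_l$. It sums to zero and $\|\Delta-\Delta^\circ\|_1=2q$. By (c), $\|\Delta\|_1^2\le C(P[f_\Delta^2]+q)$.

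The numbers $P[L'_{w^*}f_k]$, $k\in S$, are equal by optimality. Hence (b) gives $P[L'_{w^*}f_\Delta]\ge\tau q$. By (1) and strong convexity,
$$\lambda\log K\ge\hat G[L_w-L_{w^*}]\ge\tau q+\tfrac\kappa2P[f_\Delta^2]-C\varepsilon\|\Delta\|_1 .$$
Thus $q+\|\Delta\|_1^2\le C(\varepsilon^2+\lambda\log K)$, and $\mathbb E(q+\|\Delta\|_1^2)\le C\delta_n$. Since $\hat G[1]\le2+2(\hat G[1]-1)^2$ and $\|\Delta\|_1\le2$, we also have $\mathbb E(\hat G[1]\|\Delta\|_1^2)\le C\delta_n$.

The minimizer $w$ is interior, as shown in the proof of Lemma 2. For $k\in S$ and $h=f_k-f_l$, it therefore satisfies
$$\hat G[L'_wh]=-\lambda\log(w_k/w_l).$$
If $\|\Delta\|_1\le\tau/2$, this is at most $\lambda\log(2/\tau)$ in absolute value, by (a). Otherwise it is at most $2AM\hat G[1]\le C\hat G[1]\|\Delta\|_1^2$. On the other hand, (d) gives
$$\hat G[L'_wh]=\hat G[L'_{w^*}h]+P[L''_{w^*}f_\Delta h]+O\big(\varepsilon\|\Delta\|_1+\hat G[1]\|\Delta\|_1^2\big).$$
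The first term on the right has mean zero. Taking expectations and writing $v=\mathbb E\Delta^\circ$, we obtain $|P[L''_{w^*}f_v(f_k-f_l)]|\le C\delta_n$. Multiply by $v_k$ and sum over $S$ to get $\kappa\tau\|v\|_1^2\le C\delta_n\|v\|_1$. Finally, $\|\mathbb E\Delta\|_1\le\|v\|_1+2\mathbb Eq\le C\delta_n$. ∎

## C Proof of Theorem

### C.1 Proof of Theorem 1

By Jensen's inequality, it suffices to bound the expected regret and the moment generating function for one draw of $\xi$.

(i) The entropy term in (1) lies in $[-\lambda\log K,0]$, so $\hat G[L_{w(\hat G)}-L_{w^*}]\le\lambda\log K$. Also $\mathbb E\hat G[h]=P[h]$ for fixed $h$. Let $\sigma_i$ be independent random signs. Symmetrization and the contraction inequality without absolute values (Ledoux and Talagrand, 1991, proof of Theorem 4.12) give
$$\begin{aligned}\mathbb E\mathcal R_P(w(\hat G))-\lambda\log K&\le\mathbb E\sup_w(P-\hat G)[L_w-L(y,0)]\\&\le2A\,\mathbb E\max_k\frac1n\sum_i\sigma_i\xi_i^2f_k(X_i)\le2AM\sqrt{6\log K/n}.\end{aligned}$$
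The last step uses the sub-Gaussian maximal inequality and $\mathbb E\xi_i^4=3$. Convexity of $\mathcal R_P$ gives the bound for $\bar w_n$. The final claim follows from $\kappa M\le A$ and $\log(2eK)\le4\log K$.

(ii) Work on the closed set $\{(y,x):y\in\mathcal Y,\ \max_k|f_k(x)|\le M\}$. Take $F(G)=a^\top Bw(G)$ and the function $\Lambda$ of Lemma 2. We have $\mathbb E\hat G[g^2]=\|a\|_P^2$. Lemma 3, with envelope $M|g|$, gives
$$\mathbb E\varepsilon(\hat G)^2\le24M^2\|a\|_P^2\log(2eK)/n.$$
By the choice of $\lambda$,
$$\{\mathbb E\Lambda(\hat G)^2\}^{1/2}\le(2\sqrt2+\sqrt{24})\frac A\kappa\|a\|_P\le\frac{8A}\kappa\|a\|_P .$$
Theorem 2 and Chernoff's bound finish the proof. ∎

### C.2 Proof of Theorem 2

For $u=((z_i,t_i))_{i\le n}$, put $G_u=n^{-1}\sum_it_i^2\delta_{z_i}$. With $\mu$ and $\mathsf d$ as in Lemma 1, $\hat G$ has the law of $G_U$ for $U\sim\mu^n$. Applying Cauchy–Schwarz at each atom gives
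$$H^2(G_u,G_{u'})\le\frac1n\sum_i\mathsf d^2(u_i,u_i').$$
Let $\nu$ have density proportional to $e^{sF(G_u)}$ with respect to $\mu^n$. Put $D=D(\nu\|\mu^n)$ and $V=\mathbb E\Lambda(\hat G)^2$. For any coupling of $U\sim\mu^n$ and $U'\sim\nu$,
$$|\mathbb EF(G_{U'})-\mathbb EF(G_U)|\le\mathbb E\{\Lambda(G_U)H(G_U,G_{U'})\}\le\Big\{\frac Vn\,\mathbb E\sum_i\mathsf d^2(U_i,U_i')\Big\}^{1/2}.$$
By Lemma 1, the left side is at most $3\sqrt{VD/n}$. The logarithm in the theorem equals $s\{\mathbb EF(G_{U'})-\mathbb EF(G_U)\}-D$. It is therefore at most
$$3|s|\sqrt{VD/n}-D\le\frac{9s^2V}{4n}.\qquad∎$$

### C.3 Proof of Theorem 3

*Upper bounds.* Assumption 1 holds with $M=2$, $A=3$ and $\kappa=1$. For $r\ge54\psi_n$, use the estimand $\bar w_n$ and Theorem 1(ii). For any $r\ge0$, use the estimand $w^*$ and widen the same interval by $C\psi_n^{1/2}$. This is valid by (2) and Theorem 1(i).

*Lower bound for $r\le c\psi_n$.* Put
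$$\eta=\frac\epsilon{1+\epsilon},\qquad t^2=\frac{3\eta\log K}{4n},\qquad s=\Big\lfloor\frac1{2t}\Big\rfloor .$$
For large $n$, we have $1/(4t)\le s\le K-1$. Let $X$ be uniform on $\{\pm1\}^{K+1}$, and take
$$\beta_{(1)}=0,\qquad\beta_{(k)}=e_k+s^{-1/2}e_1\quad(2\le k\le K).$$
For $S\subseteq\{2,\dots,K\}$ that is empty or has size $s$, define $P_S$ by $Y\in\{\pm1\}$ and
$$\mathbb E(Y\mid X)=t\sum_{k\in S}X_k+\tfrac12X_{K+1}.$$
These distributions belong to $\mathcal P(B)$. Every average is misspecified, because it omits $X_{K+1}$. Up to an additive constant, twice the risk is
$$\sum_{k\ge2}(w_k-t1\{k\in S\})^2+\frac1s\Big(\sum_{k\ge2}w_k\Big)^2 .$$
The first-order conditions give $w_k^*=(t/2)1\{k\in S\}$ for $k\ge2$, which is feasible. Hence $e_1^\top Bw^*$ is $0$ under $P_\emptyset$, and it equals $\sqrt s\,t/2\ge\sqrt t/4$ when $|S|=s$. If $r\le t/512$, then (2) moves each value by at most $\sqrt t/16$. The values of any $r$-optimal estimand are thus separated by at least $\sqrt t/8$.

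Let $Q$ be the uniform mixture of $P_S^n$ over $|S|=s$. Summing over $y$ and then over $x$ gives
$$\int\frac{dP_S\,dP_{S'}}{dP_\emptyset}=1+\tfrac43t^2|S\cap S'|.$$
For independent uniform $S,S'$, the overlap is hypergeometric. Its moment generating function is bounded by the binomial one (Hoeffding, 1963, Theorem 4). Therefore
$$1+\chi^2(Q\|P_\emptyset^n)\le\mathbb EK^{\eta|S\cap S'|}\le\exp\Big(\frac{s^2K^\eta}{K-1}\Big)\le\exp\Big(\frac2{3\eta\log K}\Big).$$
The last step uses $s^2\le n/(3\eta\log K)$ and $nK^\eta\le K$. The total variation distance thus tends to zero. Lemma 4(i) gives $\mathbb E_{P_\emptyset}|I|\ge\sqrt t/32\asymp\psi_n^{1/2}$.

*Lower bound for $r\le1/128$.* Take the candidates $e_1$ and $-e_1$, repeated to give $K$ columns. Let $X$ be uniform on $\{\pm1\}^2$, let $Y\in\{\pm1\}$, and set $\mathbb E(Y\mid X)=uX_1+X_2/2$ for $|u|\le1/4$. Then $e_1^\top Bw^*=u$ and $\chi^2(P_u\|P_v)\le4(u-v)^2$. By (2), any $r$-optimal estimand differs by at least $1/4$ between the endpoints. Apply Lemma 4(ii). ∎

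### C.4 Proof of Theorem 4

We use Theorem 2.2 of Chernozhukov et al. (2022) in the following form. Consider $J\ge3$ independent centered vectors in $\mathbb R^d$, $d\ge2$. Suppose their coordinates have variances bounded below and sub-exponential norms bounded above. Then the Gaussian multiplier critical value for the maximum of their normalized sum has level error at most $C\{\log^5(dJ)/J\}^{1/4}$. The constant depends only on those two bounds.

The vectors $V_m=\sqrt{n_1}(T_m-B\bar w_{n_1})$ are independent and centered. Their coordinates have variance at least $\sigma_0^2$ and are uniformly sub-Gaussian by Theorem 1(ii). Apply the cited theorem to $(\pm V_{mj})_{j\in\mathcal G}$ to obtain the coverage bound.

A conditional Gaussian union bound gives
$$\hat Q^2\le\frac{2\log(2|\mathcal G|/\alpha)}n\max_{j\in\mathcal G}\frac1J\sum_mV_{mj}^2 .$$
Choose $c$ with $\mathbb Ee^{cV_{mj}^2}\le2$. Jensen's inequality gives $c\,\mathbb E\max_j\sum_mV_{mj}^2\le\log|\mathcal G|+J\log2$. The length bound follows. ∎

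### C.5 Proof of Theorem 5

*Upper bound.* Let $w_r(P)$ minimize $R_P(B^*w)+r\|w\|_2^2$ over the simplex. This estimand is $r$-optimal. Define $\hat B$ and $\hat w_r$ by replacing $\Sigma$ and $\mathbb EXY$ with their sample versions.

By Chebyshev's inequality, both sample moments are within $Cn^{-1/2}$ of their expectations with probability at least $1-\alpha$. On this event, for large $n$, $\|\hat B-B^*\|\le Cn^{-1/2}$. The gradients of the two quadratic criteria then differ by at most $Cn^{-1/2}$, uniformly on the simplex. Put $\Delta=\hat w_r-w_r$ and add the two first-order inequalities:
$$\tfrac12\|B^*\Delta\|_2^2+2r\|\Delta\|_2^2\le Cn^{-1/2}\|\Delta\|_2 .$$
Since $\|\Delta\|_2\le\sqrt2$, we get $\|B^*\Delta\|_2^2\le C\{n^{-1/2}\wedge(nr)^{-1}\}$. An interval of the stated length around the coefficient of $\hat B\hat w_r$ is therefore valid.

*Lower bound.* Put $b=1/8$, $\rho_0=n^{-1/2}\vee(32r/b^2)$ and $\delta=b\sqrt{\rho_0}/2$. For large $n$ and small $r$, the number $\rho_0$ is smaller than any prescribed absolute constant. For $|\rho|\le\rho_0$, let $P_\rho$ have mass function
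$$2^{-6}\big[1+\rho x_1x_2+y\{b(x_1+x_2+x_3+x_4)+\delta x_5\}\big]$$
on $\{\pm1\}^6$. The bracket is at least $1/4$, so $\chi^2(P_\rho\|P_{\rho'})\le4(\rho-\rho')^2$. Here $\Sigma=I+\rho(e_1e_2^\top+e_2e_1^\top)$ and $\mathbb EXY=(b,b,b,b,\delta)^\top$. The pseudo-true values are
$$\Big(\tfrac b{1+\rho},\tfrac b{1+\rho},0,0,\delta\Big),\quad(0,0,b,b,0),\quad(b,0,b,0,0),\quad(0,b,0,b,0).$$

Let
$$v=b\big(w_1+w_3-\tfrac12,\ w_1+w_4-\tfrac12,\ w_2+w_3-\tfrac12,\ w_2+w_4-\tfrac12\big),$$
whose entries sum to zero. Then $\beta=B^*w$ has $\beta_5=\delta w_1$ and
$$\beta_j=\frac b2+v_j-\frac{\rho bw_1}{1+\rho}1\{j\le2\},\qquad j\le4.$$
Up to a constant, the risk is $\frac12\sum_{j\le4}(\beta_j-b)^2+\rho\beta_1\beta_2+\frac12(\beta_5-\delta)^2$. Substituting gives, uniformly in $w$,
$$R_{P_\rho}(B^*w)=C_\rho+\tfrac12\|v\|_2^2+\phi_\rho(w_1)+O(|\rho|\|v\|_2+\rho^2),$$
where $\phi_\rho(u)=\rho b^2u+\frac12\delta^2(1-u)^2$ and $C_\rho$ does not depend on $w$.

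For each $u\in[0,1/2]$, the weight $(u,u,\frac12-u,\frac12-u)$ has $v=0$. Hence, for an absolute constant $C_0$,
$$\mathcal R_{P_\rho}(w)\ge\phi_\rho(w_1)-\min_{0\le u\le1/2}\phi_\rho(u)-C_0\rho^2 .$$
If $\rho=-\rho_0$ and $w_1\le3/8$, compare with $u=1/2$. If $\rho=\rho_0$ and $w_1\ge1/4$, compare with $u=0$. In both cases the regret is at least
$$\rho_0b^2/8-C_0\rho_0^2\ge\rho_0b^2/16>r.$$
So the fifth coefficient of any $r$-optimal estimand differs by at least $\delta/8$ between the endpoints. Lemma 4(ii) gives length at least $c\delta/(\rho_0\sqrt n)\asymp(n\rho_0)^{-1/2}$, as claimed. ∎

## D Some Useful Lemmas

**Lemma 1.** *Let $P$ be a probability measure on a Polish space $\mathcal Z$. Let $\gamma$ be the law of $|\xi_1|$, and put $\mu=P\otimes\gamma$. On $\mathcal Z\times[0,\infty)$, define $\mathsf d((z,t),(z',t'))=H(t^2\delta_z,t'^2\delta_{z'})$. For every probability measure $\nu$ on the $n$-fold product,*
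$$\inf\ \mathbb E\sum_{i=1}^n\mathsf d^2(U_i,U_i')\le9D(\nu\|\mu^n),$$
*where the infimum is over couplings of $U\sim\mu^n$ and $U'\sim\nu$.*

**Lemma 2.** *Under Assumptions 1 and 2, let $g(x)=\langle\Sigma^{-1}a,x\rangle$ and $\varepsilon(G)=\max_k|(G-P)[gf_k]|$. Let $G,G'$ be finitely supported measures on $\{\max_k|f_k|\le M\}$. Then $|a^\top B\{w(G)-w(G')\}|\le\Lambda(G)H(G,G')$, where*
$$\Lambda(G)=\frac{2\sqrt2A}\kappa G[g^2]^{1/2}+\frac A{\sqrt{\kappa\lambda}}\,\varepsilon(G).$$

**Lemma 3.** *If $|h_j|\le h$ for $j\le N$, then*
$$\mathbb E\max_j|(\hat G-P)[h_j]|^2\le24P[h^2]\log(2eN)/n.$$

**Lemma 4.** *Let $I$ cover $\theta(P)$ with probability at least $3/4$ throughout a class of distributions.*

*(i) Let $P_0$ belong to the class. Let $Q$ be a mixture of laws $P^n$ from the class with $|\theta(P)-\theta(P_0)|\ge\omega$. If $\mathrm{TV}(Q,P_0^n)\le1/4$, then $\mathbb E_{P_0}|I|\ge\omega/4$.*

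*(ii) Suppose the class contains $(P_u)_{|u|\le u_0}$, where $u_0\ge n^{-1/2}$ and $\chi^2(P_u\|P_v)\le4(u-v)^2$. Then*
$$\sup_u\mathbb E_{P_u}|I|\ge\frac{|\theta(P_{u_0})-\theta(P_{-u_0})|}{52u_0\sqrt n}.$$

## E Proof of Lemma

### E.1 Proof of Lemma 1

The cost $\mathsf d^2=(t-t')^2+2tt'1\{z\ne z'\}$ is lower semicontinuous. For such costs on a Polish space, a bound on transport cost by a constant times relative entropy passes to product measures. The cost on the product is additive, and the constant is unchanged (Gozlan and Léonard, 2010, Proposition 1.9). We may therefore take $n=1$ and $D(\nu\|\mu)<\infty$.

Let $W$ be the square root of the optimal cost. Since $\mathsf d$ satisfies the triangle inequality, so does $W$, by the gluing lemma. Write $\nu(dz,dt)=\rho(z)P(dz)\nu_z(dt)$ and $\nu'=(\rho P)\otimes\gamma$. Then $D(\nu\|\mu)=D_1+D_2$, where
$$D_1=P[\rho\log\rho],\qquad D_2=P[\rho\,D(\nu_z\|\gamma)].$$

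*Step 1: changing the masses.* Talagrand's (1996) inequality states that $W_2^2(\pi,N(0,1))\le2D(\pi\|N(0,1))$ for every law $\pi$ on $\mathbb R$, where $W_2$ is the usual quadratic Wasserstein distance. Symmetrizing $\nu_z$ and then taking absolute values gives $W_2^2(\nu_z,\gamma)\le2D(\nu_z\|\gamma)$. Keep $z$ fixed and use the quantile coupling in $t$. This yields $W^2(\nu,\nu')\le2D_2$.

*Step 2: changing the locations.* We move only those atoms that have the smallest masses. Define $q(s)$ by $\mathbb P(|\xi_1|>q(s))=s$ for $0<s<1$, and put $q(s)=0$ for $s\in[1,\infty]$.

Under $P(dz)\,ds$, the map $(z,s)\mapsto(z,q(s/\rho(z)))$ sends the region $\{0<s<\rho(z)\}$ to $\nu'$. The map $(z,s)\mapsto(z,q(s))$ sends $\{0<s<1\}$ to $\mu$. On the intersection of these regions, pair identical values of $(z,s)$. The leftover regions $\{1\le s<\rho(z)\}$ and $\{\rho(z)\le s<1\}$ have equal mass, and we pair them independently. For these pairs use $\mathsf d^2\le t^2+t'^2$. Since $q(s)=0$ on the first leftover region and $q(s/\rho)=0$ on the second,
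$$W^2(\nu',\mu)\le\int P(dz)\int_0^\infty\{q(s/\rho(z))-q(s)\}^2\,ds.\tag{3}$$

For $0<s<1$, the quantity $s|q'(s)|$ is the Gaussian Mills ratio at $q(s)$, so it is at most $\sqrt{\pi/2}$. Hence, almost everywhere,
$$|\partial_\rho\,q(s/\rho)|\le\sqrt{\pi/2}\ \rho^{-1}1\{s<\rho\}.$$
The right side has $L_2(ds)$ norm $\sqrt{\pi/(2\rho)}$. Integrating from $1$ to $\rho$ and using Minkowski's inequality gives
$$\|q(\cdot/\rho)-q\|_{L_2(ds)}\le\sqrt{2\pi}\,|\sqrt\rho-1|.$$
This also holds at $\rho=0$, where the left side is $1$. Since $\rho\log\rho\ge2(\rho-\sqrt\rho)$, (3) gives
$$W^2(\nu',\mu)\le2\pi P[(\sqrt\rho-1)^2]\le2\pi D_1.$$

Combining the two steps,
$$W^2(\nu,\mu)\le(\sqrt{2D_2}+\sqrt{2\pi D_1})^2\le(2+2\pi)(D_1+D_2)\le9D(\nu\|\mu).\qquad∎$$

### E.2 Proof of Lemma 2

The entropy is strictly convex and has infinite slope at the boundary, while the loss is Lipschitz. So $w=w(G)$ and $w'=w(G')$ are unique and interior. Put $\Delta=w-w'$, $H=H(G,G')$ and $S^2=(G+G')[f_\Delta^2]$. Subtracting the two stationarity equations in the direction $\Delta$ gives
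$$\tfrac12(G+G')[(L'_w-L'_{w'})f_\Delta]+\lambda\langle\log w-\log w',\Delta\rangle=-\tfrac12(G-G')[(L'_w+L'_{w'})f_\Delta].$$
The first term is at least $\kappa S^2/2$. By Pinsker's inequality, the second is at least $\lambda\|\Delta\|_1^2$. Factor the difference of masses at each atom as a difference of square roots times their sum. Cauchy–Schwarz then bounds the right side by $\sqrt2AHS$. Thus
$$\tfrac\kappa2S^2+\lambda\|\Delta\|_1^2\le\sqrt2AHS.$$
It follows that $S\le2\sqrt2AH/\kappa$ and $\lambda\|\Delta\|_1^2\le A^2H^2/\kappa$. Finally,
$$|a^\top B\Delta|=|P[gf_\Delta]|\le|G[gf_\Delta]|+\varepsilon(G)\|\Delta\|_1\le G[g^2]^{1/2}S+\varepsilon(G)\|\Delta\|_1 .\qquad∎$$

### E.3 Proof of Lemma 3

Symmetrization bounds the left side by $4\,\mathbb E\max_j|n^{-1}\sum_i\sigma_i\xi_i^2h_j(Z_i)|^2$. Given the data and $\xi$, each sum is sub-Gaussian with variance proxy $v=n^{-2}\sum_i\xi_i^4h(Z_i)^2$. Integrating the union bound shows that the conditional expectation of the squared maximum is at most $2v\log(2eN)$. Now use $\mathbb Ev=3P[h^2]/n$. ∎

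### E.4 Proof of Lemma 4

(i) Under $Q$, with probability at least $3/4$, the interval contains a point at distance at least $\omega$ from $\theta(P_0)$. Under $P_0^n$ this event has probability at least $1/2$. With probability at least $1/4$, the interval also contains $\theta(P_0)$, and then $|I|\ge\omega$.

(ii) Divide $[-u_0,u_0]$ into $N=\lceil12u_0\sqrt n\rceil\le13u_0\sqrt n$ equal steps. Adjacent product laws have chi-square divergence at most $e^{1/9}-1$, and hence total variation distance below $1/4$. On some step, $\theta$ changes by at least $1/N$ of its total change. Apply (i) to that step. ∎
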